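\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ver}{\mathcal{O}_i^{\T}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}

\begin{document}

\title{A Short Proof of the Connection between\\ Greedy Algorithms and Obvious Strategyproofness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mechanism is Obviously Strategyproof (OSP) when agents can recognize that honesty is best without reasoning case by case about the other participants. Ferraioli and Ventre showed that, for single-parameter agents with finite domains and arbitrary outcomes, OSP is captured by the mechanisms they call three-way greedy. Their proof rests on a case analysis of negative cycles and on a collection of lemmas for rerouting paths.

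We give a short, self-contained proof of this characterization that never modifies a cycle. Queries can be ordered, with the same payments, because the incentive constraints are transitive along increasing types. The four profiles required by the characterization can be read off any negative cycle by looking at one outcome threshold and at the first query that splits the cycle.
\end{abstract}

\section{Introduction}
Incentive compatibility is of little use if the participants fail to notice it. This concern led Li \cite{Li} to define \emph{Obviously Strategyproof (OSP)} mechanisms. In these mechanisms, whenever an agent moves, nothing she might obtain by deviating beats anything she might obtain by staying honest. Ascending auctions have this property, and so do deferred acceptance auctions \cite{MS}. Sealed-bid second-price auctions do not. The order in which information is requested thus matters, and one would like to know which algorithms can request it in an OSP way.

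Mackenzie \cite{Mac} showed that it is enough to consider trees of public queries about types. Ferraioli, Meier, Penna and Ventre \cite{FMPV} adapted cycle monotonicity \cite{Roc} to these trees: OSP payments exist exactly when certain graphs have no negative cycle. For single-parameter agents and binary outcomes, Li \cite{Li} obtained a characterization through personal clock auctions, and Ferraioli, Penna and Ventre \cite{FPV} obtained one for finite domains through \emph{two-way greedy} algorithms.

The general single-parameter case was settled by Ferraioli and Ventre \cite{FV}, whose main theorem identifies OSP with \emph{three-way greedy} mechanisms. Such a mechanism only asks \emph{ordered} queries, which separate cheap types with large outcomes from expensive types with small outcomes. It must also keep non-negative the cycles through four special profiles: two \emph{antimonotone} profiles and two \emph{pivots}. The proof in \cite{FV} has two substantial parts. One finds antimonotone profiles on a negative cycle by an iterated case analysis. The other shows that queries can be ordered, by means of seven lemmas and two corollaries that ``iron'' paths and apply the result to a shortest negative cycle. We know of no other proof. The later work \cite{FV2} concerns a more demanding incentive notion and characterizes it for binary outcomes.

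\paragraph{Our Contribution.}
We prove the characterization of \cite{FV} in full, using no outside result. Two ideas replace the two parts above.

To order the queries, we work with the payments rather than with cycles. If the incentive constraints hold between a first profile and a second, and between the second and a third, and the three types increase, then they hold between the first and the third. This gives every constraint created by ordering the queries, so no ironing is needed.

To locate the four profiles, we write the weight of a cycle as a positive combination of its weights for binary outcomes, one for each threshold. A threshold with negative weight gives two candidate pairs of antimonotone profiles. The first query that splits the cycle tells us which pair to keep and supplies one pivot. The other pivot lies between the two profiles of the pair. The argument applies to \emph{every} negative simple cycle, and finds the four profiles on that cycle in the required order.

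The theorem and its definitions are due to \cite{FV}, and several of our ingredients have precedents. Once the threshold is fixed, our counting refines the one used for binary outcomes in the four-profile theorem of \cite{FPV}. Observation~\ref{obs:exit} is a form of the no crossing property of \cite{FV}. Our ordered tree is a variant of theirs, and they too use an intermediate type, to check two-cycles. Decomposing an allocation into thresholds and chaining incentive constraints are standard devices in one-dimensional mechanism design. What we add is the way these ingredients are combined, and in particular the choice of the pair in Lemma~\ref{lem:four}.

\section{Preliminaries and Notation}
The model is that of \cite{FV}. Each agent $i$ has a private \emph{type} in a finite \emph{domain} $D_i\subset\mathbb{R}$, and $D=\times_i D_i$ is the set of \emph{profiles}. On a profile $\vb$, a social choice function $f$ selects a feasible solution in which agent $i$ is assigned the \emph{outcome} $f_i(\vb)\in\mathbb{R}$, and a payment function $p$ pays her $p_i(\vb)$. If her type is $t$, her utility is $p_i(\vb)-t f_i(\vb)$. The signs of types, outcomes and payments play no role.

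\paragraph{Extensive-form Mechanisms and Obvious Strategyproofness.}
An \emph{implementation tree} $\T$ is a finite rooted tree in which every node $u$ carries a product set $D^{(u)}=\times_j D_j^{(u)}$ of \emph{compatible} profiles. The root carries $D$. An internal node $u$ queries an agent $i=i(u)$, and is then called an \emph{$i$-node}. The query partitions $D_i^{(u)}$ into two or more non-empty parts. Each part is the domain of $i$ at one child, and the other domains stay the same. A \emph{mechanism} is a triple $\M=(f,p,\T)$ in which $f$ and $p$ are constant on the profiles compatible with each leaf.

Two profiles \emph{diverge} at $u$ if they are compatible with different children of $u$. Profiles that reach different leaves diverge at exactly one node. We say that $v$ is \emph{above} $u$ if it is a proper ancestor of $u$. The mechanism is \emph{OSP} if, for every agent $i$ and all $\va,\vb$ that diverge at an $i$-node, $p_i(\va)-a_if_i(\va)\ge p_i(\vb)-a_if_i(\vb)$. Equivalently,
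\begin{equation}\label{eq:osp}
p_i(\vb)-p_i(\va)\ \le\ w(\va,\vb):=a_i\bigl(f_i(\vb)-f_i(\va)\bigr).
\end{equation}

\paragraph{Cycle Monotonicity.}
The \emph{OSP-graph} $\ver$ has vertex set $D$. It has an edge $\va\to\vb$ of weight $w(\va,\vb)$ whenever $\va$ and $\vb$ diverge at an $i$-node. The reverse edge is then present too, and we call the two profiles \emph{adjacent}. The next lemma is from \cite{FMPV}; we include the usual shortest-path proof.

\begin{lemma}\label{lem:cmon}
If $(f,p,\T)$ is OSP, then no $\ver$ has a closed walk of negative weight. If no $\ver$ has a simple cycle of negative weight, then $(f,p',\T)$ is OSP for some payments $p'$.
\end{lemma}
\begin{proof}
For the first claim, add up \eqref{eq:osp} along the walk. For the second, let $p'_i(\vb)$ be the least weight of a walk in $\ver$ that ends at $\vb$, the empty walk included. This minimum exists because the graph is finite and has no negative cycle. It satisfies
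\[
p'_i(\vb)=\min\bigl(\{0\}\cup\{p'_i(\va)+w(\va,\vb) : \va\to\vb\}\bigr),
\]
which implies \eqref{eq:osp}. Profiles that reach the same leaf have the same in-neighbors, with the same edge weights, so $p'$ is constant on each leaf.
\end{proof}

\section{The Characterization}
We start with a property of negative cycles that holds for every tree. We then introduce ordered queries, postponing to Section~\ref{sec:ordered} the proof that they suffice. The mechanism format and the main proof close the section.

\paragraph{Antimonotone Types.}
A negative cycle must give a larger outcome to a more expensive type somewhere.

\begin{definition}[Antimonotone Types and Witnesses]
Two types of agent $i$ are \emph{antimonotone} at a node $u$ if they are the types $a_i$ and $c_i$ of profiles $\va,\vc\in D^{(u)}$ with $a_i>c_i$ and $f_i(\va)>f_i(\vc)$. We call $(\va,\vc)$ a pair of \emph{witnesses} at $u$.
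\end{definition}

Given a threshold $h$, call a profile $\vx$ \emph{high} if $f_i(\vx)\ge h$, and \emph{low} otherwise.

\begin{lemma}[One threshold]\label{lem:threshold}
For every negative simple cycle $C$ of $\ver$ there is a threshold for which $C$ contains both of the following:
\begin{enumerate}[label=(\alph*),noitemsep,topsep=2pt]
\item a path from a high profile $\va$ to a profile $\vc$ with $a_i>c_i$, on which every profile after $\va$ is low;
\item a path from a low profile $\vc'$ to a profile $\va'$ with $a'_i>c'_i$, on which every profile after $\vc'$ is high.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_0<\dots<h_m$ be the values of $f_i$ on $C$. Let $\chi_g(\vx)$ be $1$ if $f_i(\vx)\ge h_g$, and $0$ otherwise. On $C$ we have $f_i=h_0+\sum_{g=1}^m(h_g-h_{g-1})\chi_g$, and hence
\[
w(C)=\sum_{g=1}^m(h_g-h_{g-1})\,W_g,
\qquad\text{where}\qquad
W_g=\sum_{(\vx\to\vb)\in C}x_i\bigl(\chi_g(\vb)-\chi_g(\vx)\bigr).
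\]
Choose $g$ with $W_g<0$ and take $h_g$ as the threshold. Cut $C$ into maximal runs of high profiles and maximal runs of low profiles; the two kinds alternate. Only the edge leaving the last profile of a run contributes to $W_g$. It contributes $i$'s type in that profile, with a plus sign for a low run and a minus sign for a high run.

Pair each high run with the low run that follows it. As $W_g<0$, in some pair the high run ends with a larger type than the low run does. The path between these two ends proves (a). Pairing each low run with the high run that follows it proves (b) in the same way.
\end{proof}

\paragraph{Ordered Queries.}
The first requirement of the mechanism format concerns single queries.

\begin{definition}[Ordered Query]
The query at an $i$-node is \emph{ordered} if the node has two children, \emph{left} and \emph{right}, such that $a_i<b_i$ and $f_i(\va)\ge f_i(\vb)$ for every $\va$ compatible with the left child and every $\vb$ compatible with the right child. A mechanism is \emph{ordered} if all its queries are.
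\end{definition}

In an ordered mechanism, two witnesses for agent $i$ are never adjacent in $\ver$.

\begin{theorem}\label{thm:ordered}
For every OSP mechanism $(f,p,\T)$ there is an ordered OSP mechanism $(f,p,\T')$.
\end{theorem}

\paragraph{The Mechanism Format.}
The second requirement concerns witnesses and the profiles from which agent $i$ separated them earlier.

\begin{definition}[Pivots]\label{def:pivots}
Let $(\va,\vc)$ be witnesses for agent $i$ at $u$. Consider the profiles that diverge from both $\va$ and $\vc$ at some $i$-node above $u$. Such a profile $\vz$ is an \emph{upper pivot} if $f_i(\vz)\ge f_i(\va)$, and such a profile $\vd$ is a \emph{lower pivot} if $f_i(\vd)\le f_i(\vc)$. The pivots $\vz,\vd$ are \emph{extreme} if every closed walk of $\ver$ of the form
\begin{equation}\label{eq:walk}
\va\rightsquigarrow\vd\rightsquigarrow\vc\rightsquigarrow\vz\rightsquigarrow\va
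\end{equation}
has non-negative weight.
\end{definition}

\begin{definition}[Three-way Greedy Mechanism]
A mechanism is \emph{three-way greedy} if it is ordered and, for every agent $i$, every internal node $u$ with $i(u)\ne i$ and every pair of witnesses for $i$ at $u$, each pair consisting of an upper and a lower pivot is extreme.
\end{definition}

These are the definitions of \cite{FV}, written with profiles in place of types, labels and buddies. Our $\va,\vc,\vz,\vd$ are their types $b_i^{(1)},b_i^{(2)},b_i^{(u)},b_i^{(d)}$, each completed by its buddy, and the four legs of \eqref{eq:walk} are their four paths. In an ordered mechanism, an upper pivot must branch off to the left of $u$, since its outcome exceeds $f_i(\vc)$. Likewise, a lower pivot must branch off to the right. Their outcomes therefore bound all of $i$'s outcomes on $D^{(u)}$, so being a pivot does not depend on the pair of labels chosen at $u$.

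The same remark explains the name. If $D_i^{(u)}$ contains the least or the greatest type of $D_i$, then one of the two pivots is missing and there is nothing to check. This is always so when an ordered mechanism removes $i$'s types one by one from the cheapest up (greedy), or from the most expensive down (reverse greedy). It is also so when the mechanism splits $D_i$ once and then removes types one by one, moving away from the split. Other query patterns are allowed as long as the pivots they create are extreme.

\paragraph{The Proof.}
We first record how a path can connect two profiles that another agent separates.

\begin{observation}[Detours]\label{obs:exit}
Let $\va$ and $\vc$ diverge at a node $u$ with $i(u)\ne i$. Every path in $\ver$ from one of them to the other has an inner profile that diverges from both at an $i$-node above $u$.
\end{observation}
\begin{proof}
Let $u'$ be the child of $u$ compatible with the start of the path, and let $\vx$ be the first profile on the path that is not compatible with $u'$. Then $\vx$ and its predecessor diverge at a node $v$ above $u'$. They are adjacent, so $v$ is an $i$-node. Hence $v\neq u$, and $v$ is above $u$. It follows that $\vx$ diverges at $v$ from all of $D^{(u)}$, which contains $\va$ and $\vc$.
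\end{proof}

The detour is a pivot, but we need one pivot of each kind. This is why Lemma~\ref{lem:threshold} offers two paths.

\begin{lemma}[Four profiles]\label{lem:four}
In an ordered mechanism, every negative simple cycle $C$ of $\ver$ has the form \eqref{eq:walk}, where $(\va,\vc)$ are witnesses at an internal node $u$ with $i(u)\ne i$, and $\vz$ and $\vd$ are an upper and a lower pivot for them.
\end{lemma}
\begin{proof}
Fix the threshold of Lemma~\ref{lem:threshold}, and let $r$ be the deepest node compatible with all the profiles of $C$. Since $f_i$ is not constant on $C$, the node $r$ is internal. The cycle meets both children of $r$, so one of its edges joins them, and $r$ is an $i$-node. Call a profile of $C$ \emph{left} or \emph{right} according to its child of $r$. As the query at $r$ is ordered, a low left profile and a high right profile cannot both exist. This leaves two cases.

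\begin{description}[style=unboxed,leftmargin=2ex,topsep=2pt]
\item[Case 1: every left profile is high.]
Take the path $P$ from $\va$ to $\vc$ given by Lemma~\ref{lem:threshold}(a). Its profiles after $\va$ are low, and hence right. Since $a_i>c_i$, the profile $\va$ is right as well. Let $u$ be the node at which $\va$ and $\vc$ diverge. They are witnesses at $u$, so $i(u)\ne i$, and $r$ is above $u$.

Let $\vz$ be any left profile of $C$. It lies outside $P$, and it is an upper pivot because the query at $r$ is ordered. By Observation~\ref{obs:exit}, an inner profile $\vd$ of $P$ diverges from $\va$ and $\vc$ at an $i$-node $v$ above $u$. Since $\vd$ is low and $\va$ is high, $\vd$ goes right at $v$ while $\va$ and $\vc$ go left. Thus $f_i(\vd)\le f_i(\vc)$, and $\vd$ is a lower pivot. The cycle visits $\va,\vd,\vc,\vz$ in this order.

\item[Case 2: every right profile is low.]
Take the path $P$ given by Lemma~\ref{lem:threshold}(b), and call its start $\vc$ and its end $\va$. Its profiles after $\vc$ are high, and hence left. Since $c_i<a_i$, the profile $\vc$ is left as well. As before, $\va$ and $\vc$ are witnesses at the node $u$ where they diverge, $i(u)\ne i$, and $r$ is above $u$.

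Any right profile $\vd$ of $C$ lies outside $P$ and is a lower pivot. The inner profile $\vz$ of $P$ given by Observation~\ref{obs:exit} is high, whereas $\vc$ is low. So $\vz$ goes left where it diverges from $\va$ and $\vc$, and it is an upper pivot. The cycle visits $\vc,\vz,\va,\vd$, which is the same cyclic order.\qedhere
\end{description}
\end{proof}

We can now prove the main theorem of \cite{FV}, which is Theorem~4 there.

\begin{theorem}\label{thm:main}
Consider single-parameter agents with finite domains.
\begin{enumerate}[label=(\roman*),noitemsep,topsep=2pt]
\item Every ordered OSP mechanism is three-way greedy. Every OSP mechanism $(f,p,\T)$ is equivalent to a three-way greedy OSP mechanism $(f,p,\T')$.
\item If $(f,p,\T)$ is three-way greedy, then $(f,p',\T)$ is OSP for some payments $p'$.
\end{enumerate}
In particular, a social choice function has an OSP implementation if and only if it has a three-way greedy one.
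\end{theorem}
\begin{proof}
(i) In an OSP mechanism no closed walk is negative, by Lemma~\ref{lem:cmon}, so all pivots are extreme. This proves the first claim, and the second follows by Theorem~\ref{thm:ordered}.

(ii) By Lemma~\ref{lem:four}, a negative simple cycle would exhibit two pivots that are not extreme. So there is no such cycle, and Lemma~\ref{lem:cmon} provides the payments.
\end{proof}

The statement spells out two conventions under which \cite{FV} write ``OSP if and only if three-way greedy'': the tree may be replaced by an ordered one, and the payments may be chosen. Both are needed. A mechanism with constant $f$ and $p$ is OSP whatever it asks. A single threshold query with constant $f$ is three-way greedy, but it is not OSP if the two answers are paid differently.

The theorem is also insensitive to two details of the definitions. First, part (i) covers all closed walks \eqref{eq:walk}, while part (ii) uses only simple cycles, so the paths in Definition~\ref{def:pivots} may or may not be required to be simple. Second, \cite{FV} introduce witnesses as profiles on a negative cycle, where $\va$ has a neighbor of larger type and $\vc$ has a neighbor of smaller type. The witnesses of Lemma~\ref{lem:four} meet this narrower description through their neighbors $\vd$ and $\vz$. They also meet it through their successors on $C$, because they end a high run and a low run, respectively.

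\section{Proving that Ordered Queries Suffice}\label{sec:ordered}
It remains to prove Theorem~\ref{thm:ordered}. Fix an OSP mechanism $(f,p,\T)$. For an agent $i$, write $\va\prec_i\vb$ if $a_i<b_i$ and
\begin{equation}\label{eq:prec}
a_i\bigl(f_i(\va)-f_i(\vb)\bigr)\ \le\ p_i(\va)-p_i(\vb)\ \le\ b_i\bigl(f_i(\va)-f_i(\vb)\bigr).
\end{equation}
These two inequalities are exactly \eqref{eq:osp} for $(\va,\vb)$ and for $(\vb,\va)$. Hence $\va\prec_i\vb$ holds whenever $a_i<b_i$ and the two profiles diverge at an $i$-node of $\T$.

\begin{lemma}[Transitivity]\label{lem:trans}
If $\va\prec_i\vb$, then $f_i(\va)\ge f_i(\vb)$. If $\va\prec_i\vc$ and $\vc\prec_i\vb$, then $\va\prec_i\vb$.
\end{lemma}
\begin{proof}
The first claim follows by comparing the outer terms of \eqref{eq:prec}. For the second, let $\alpha=f_i(\va)-f_i(\vc)\ge0$ and $\beta=f_i(\vc)-f_i(\vb)\ge0$. Adding the two instances of \eqref{eq:prec} and using $a_i<c_i<b_i$ gives
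\[
a_i(\alpha+\beta)\ \le\ a_i\alpha+c_i\beta\ \le\ p_i(\va)-p_i(\vb)\ \le\ c_i\alpha+b_i\beta\ \le\ b_i(\alpha+\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
The tree $\T'$ simulates $\T$. It keeps a current node $u$ of $\T$ and the product set $E\subseteq D^{(u)}$ of profiles that agree with the answers received so far. Initially $u$ is the root and $E=D$. If $u$ is a leaf, it stops. Otherwise let $i=i(u)$.
\begin{itemize}[leftmargin=0.45cm,noitemsep,topsep=2pt]
\item If $E_i$ lies within one part of the query at $u$, move to the corresponding child without asking anything.
\item If not, pick consecutive types $s<s'$ of $E_i$ that lie in different parts. Ask $i$ whether her type is at most $s$, update $E$, and remain at $u$.
\end{itemize}
Every step moves down $\T$ or shrinks $E$, so the process ends. When it does, $E$ is contained in the domain of a leaf of $\T$. Thus $(f,p,\T')$ is a mechanism.

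Consider one of its queries, and let $\va,\vb\in E$ with $a_i\le s<s'\le b_i$. We claim that $\va\prec_i\vb$. If $a_i$ and $b_i$ lie in different parts of the query at $u$, this holds because $(f,p,\T)$ is OSP. If they lie in the same part, then some $t\in\{s,s'\}$ lies outside that part, and so $a_i<t<b_i$. The profile $\vc=(t,\va_{-i})$ diverges at $u$ from both $\va$ and $\vb$. Hence $\va\prec_i\vc\prec_i\vb$, and the claim follows from Lemma~\ref{lem:trans}.

The claim gives both constraints \eqref{eq:osp} for every pair of profiles separated by the new query. By Lemma~\ref{lem:trans} it also gives $f_i(\va)\ge f_i(\vb)$. So $(f,p,\T')$ is OSP and ordered.
\end{proof}

\section{Conclusions}
The three-way greedy characterization follows from the transitivity of incentive constraints and from a count at a single outcome threshold. The count also explains why four profiles govern general outcome spaces just as they govern binary ones: a negative cycle is already negative for one binary rounding of the outcomes.

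The format itself still quantifies over paths of any length between the four profiles. It would be useful to know for which outcome spaces and domains a bounded number of edges is enough, since extremeness would then reduce to a short list of explicit inequalities.

\end{document}
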